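# Edge-to-edge correlations and quench signals in the interacting Su-Schrieffer-Heeger chain at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the open, half-filled Su-Schrieffer-Heeger chain for every on-site repulsion and every dimerization. We prove that the two end spins of a long chain remain correlated if and only if the end bonds are the weak ones. The correlation is then at least $(1-J_1^2/J_2^2)^2$, where $J_1<J_2$ are the two hopping amplitudes. This is the best bound that holds for all repulsions, and it extends to disordered bonds. The corresponding charge correlation vanishes. After a quench of a boundary field, of the weak hopping or of the interaction, the spin correlation responds at once however long the chain is, while the charge correlation stays zero. The proofs rest on an exact sum rule derived from the Yangian of the Hubbard model. They assume no spectral gap and use no perturbation theory.

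---

The Su-Schrieffer-Heeger (SSH) chain [1] is the standard example of a one-dimensional lattice with topological edge modes. An on-site repulsion changes the nature of these modes: the single-particle zero modes disappear, and a localized spin remains at each end [2]. In a finite chain the two spins can form a singlet. The resulting long-distance entanglement was found numerically in the dimerized Heisenberg chain [3], and computed exactly in the XX chain, which maps to free fermions [4].

Barbiero, Santos and Goldman [5] investigated this effect in the fermionic model with density-matrix-renormalization-group (DMRG) simulations of up to 64 sites. They observed that repulsion leaves an edge-to-edge correlation in the spin channel and removes it from the charge channel. They also observed that a quench produces an immediate edge-to-edge signal in the spin channel only. Recent DMRG calculations show that the end-site polarization grows with the repulsion [6]. On the rigorous side, Tasaki's index theory [7] yields gapless edge excitations when a gapped, topologically nontrivial bulk state is assumed. It does not give the size of the edge-to-edge correlation.

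In this work, we prove the edge-to-edge observations of Ref. [5] for all couplings, and add an optimal lower bound and formulas for the initial quench signal. The main tool is the nonlocal charge that Uglov and Korepin found to be conserved in the uniform Hubbard chain [8]. When the hopping alternates, its time derivative becomes a staggered magnetization plus an end-site term. The idea of exploiting a nonlocal conservation law that is broken away from criticality is borrowed from work on the random-cluster model [9]. We combine it with the Lee-Yang property of the Hubbard model, established for the partition function in Ref. [10].

***Model.*** On an open chain with an even number $L$ of sites, we consider

$$
H=K+UV,\qquad K=-\sum_{j=1}^{L-1}J_jB_j,\qquad V=\sum_{j=1}^L\big(n_{j\uparrow}-\tfrac12\big)\big(n_{j\downarrow}-\tfrac12\big). \tag{1}
$$

Here $B_j=B_{j\uparrow}+B_{j\downarrow}$, with $B_{j\sigma}=c^\dagger_{j\sigma}c_{j+1,\sigma}+\text{h.c.}$ The hoppings are $J_j=J-(-1)^j\delta J$ with $|\delta J|<J$, and we set $J_0=J_L=0$. At half filling this is the model of Ref. [5] up to a constant. The topological regime is $\delta J<0$, where $J_1<J_2$.

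Let $\mathbf s_j=c_j^\dagger\boldsymbol\sigma c_j$, $s_j=s_j^z$, $q_j=n_{j\uparrow}+n_{j\downarrow}-1$ and $\epsilon_j=(-1)^{j+1}$. The transformation $c_{j\downarrow}\to\epsilon_jc^\dagger_{j\downarrow}$ reverses $U$ and exchanges $s_j$ with $q_j$. We therefore take $U>0$; for $U<0$, spin and charge exchange roles. The same transformation maps $\mathbf s_j$ to a pseudospin $\mathbf q_j$, whose sum also commutes with $H$.

We write $A(\tau)=e^{\tau H}Ae^{-\tau H}$ and use two known results, both valid for any positive hoppings on the chain. First, the ground state with $L$ particles is unique and is a spin singlet [11]. Second, the Gibbs state of (1) on Fock space satisfies [12]

$$
\int_0^\beta\langle q_f(\tau)q_f\rangle_\beta\,d\tau\le\frac1U\sum_jf_j^2,\qquad q_f=\sum_jf_jq_j,\quad f_j\in\mathbb R. \tag{2}
$$

Taking $f_j=1$ and $\beta\to\infty$ shows that every ground state has $L$ particles. Hence the ground state $\Omega$, with energy $E$, is unique in Fock space and is also a pseudospin singlet. Taking $f$ supported on one site gives $\langle q_j(\tau)q_j\rangle\le1/(U\tau)$ in this state.

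Our observables are

$$
S_L=\langle s_1s_L\rangle,\qquad C_L=\langle q_1q_L\rangle,\qquad g_{jk}(\tau)=\epsilon_j\epsilon_k\langle s_j(\tau)s_k\rangle .
$$

We abbreviate $g_{jk}=g_{jk}(0)$, so that $S_L=-g_{1L}$. Constants $C,c>0$ do not depend on $L$, and $o(1)$ denotes a term that vanishes as $L\to\infty$ with everything else fixed.

***Static Properties.*** For $\delta J<0$, define

$$
\kappa=1-\frac{J_1^2}{J_2^2}=\frac{4J|\delta J|}{(J+|\delta J|)^2}.
$$

**Theorem 1.** *Let $U>0$.*

*(a) If $\delta J<0$, then $\liminf_{L\to\infty}(-S_L)\ge\kappa^2$.*

*(b) If $\delta J\ge0$, then $S_L\to0$.*

*(c) In both cases $C_L\to0$.*

*(d) The constant in (a) is optimal: $\lim_{U\downarrow0}\limsup_{L\to\infty}|S_L|=\kappa^2$.*

Our proof of (a) does not use periodicity. It applies to any uniformly bounded positive hoppings for which there is $d>0$ with

$$
d_j:=-\epsilon_j\,(J_j^2-J_{j-1}^2)\ge d\qquad(2\le j\le L-1). \tag{3}
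$$

In that case $\kappa$ is replaced by $d/(d+\max\{J_1^2,J_{L-1}^2\})$. For the periodic pattern, $d_j=d=J_2^2-J_1^2$ and the two definitions agree.

We now state five lemmas, which are proved in the Supplemental Material. Introduce the spin current and a second-neighbor bilinear,

$$
\mathbf I_j=iJ_j\big(c^\dagger_{j+1}\boldsymbol\sigma c_j-\text{h.c.}\big),\qquad N_j=J_{j-1}J_j\big(c^\dagger_{j-1}\sigma^zc_{j+1}+\text{h.c.}\big).
$$

For an interval $\Lambda=[a,b]$, let $\mathbf S_\Lambda=\sum_{j\in\Lambda}\mathbf s_j$ and

$$
Q_\Lambda=\sum_{j=a}^{b-1}I_j^z+\frac U2\sum_{a\le i<j\le b}(\mathbf s_i\times\mathbf s_j)^z .
$$

For uniform hopping on the whole line, this is the charge of Ref. [8].

**Lemma 1.** *For arbitrary hoppings,*

$$
i[H,Q_\Lambda]=2\sum_{j\in\Lambda}(J_j^2-J_{j-1}^2)\,s_j+R_\Lambda, \tag{4}
$$

*where*

$$
\begin{aligned}
R_\Lambda={}&2J_{a-1}^2s_a-N_a+\tfrac U2\big(\mathbf I_{a-1}\times\mathbf S_{[a+1,b]}\big)^z\\
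&-2J_b^2s_b+N_b-\tfrac U2\big(\mathbf S_{[a,b-1]}\times\mathbf I_b\big)^z .
\end{aligned}
$$

The first line of $R_\Lambda$ vanishes if $a=1$, and the second vanishes if $b=L$.

The next lemma controls such terms by spin correlations. For sets of sites, write $g_{XY}=\sum_{j\in X,k\in Y}g_{jk}$. Semicolons denote cumulants.

**Lemma 2.** *(a) For $\tau\ge0$, $g_{jk}(\tau)\ge|\langle q_j(\tau)q_k\rangle|\ge0$. If $A,A',A''$ are number-conserving bilinears with bounded coefficients, supported on sets $X,X',X''$ of at most two sites, then*

$$
|\langle A(\tau);A''\rangle|\le Cg_{XX''}(\tau),
$$

$$
|\langle A(\tau);A'(\tau);A''\rangle|\le C\sqrt{g_{XX'}(0)\,g_{XX''}(\tau)\,g_{X'X''}(\tau)} .
$$

*(b) For every $n$ and $\varepsilon>0$ there is $\delta>0$ with the following property. Let $X,X'$ be disjoint sets of at most $n$ sites with $g_{jk}\le\delta$ for all $j\in X$, $k\in X'$. Then $|\langle F;F'\rangle|\le\varepsilon$ for all functions $F,F'$ of the occupation numbers in $X,X'$, respectively, of modulus at most one.*

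The sign rule $g_{jk}\ge0$ goes back to Ref. [13].

**Lemma 3.** *Assume (3), and let $r_j=\min\{j,L+1-j\}$. Then*

$$
g_{jk}\le\rho\big(\min\{|j-k|,r_j\}\big),\qquad\rho(n)=Ce^{-cn^{1/6}} .
$$

*The constants depend only on $U$, $d$ and an upper bound on the hoppings.*

**Lemma 4.** *Let $A$ and $A'$ be fixed even operators, supported within a fixed distance of the left and right ends, respectively. Then $\langle A(\tau)A'\rangle=\langle AA'\rangle+o(1)$ for each $\tau\ge0$, and $\langle[H,A]A'\rangle=-\langle A[H,A']\rangle=o(1)$.*

Lemma 4 already gives Theorem 1(c). By the Cauchy-Schwarz inequality, $|\langle q_j(\tau)q_k\rangle|\le1/(U\tau)$ for every $\tau>0$. Therefore

$$
\langle q_jq_k\rangle=o(1) \tag{5}
$$

whenever $j$ and $k$ stay at fixed distances from opposite ends.

The last lemma says that each edge carries spin but no charge. Let $f_j=1$ for $j\le m-\ell$, let $f_j$ decrease linearly to zero at $j=m$, and let $f_j=0$ beyond. Set

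$$
Y=\sum_jf_js_j,\qquad Z=\sum_jf_jq_j,
$$

and let $Y',Z'$ be their mirror images at the right end.

**Lemma 5.** *Assume (3). For every $\varepsilon>0$ there is $\ell$ such that, for all large $m$ and then all large $L$,*

$$
\|(Y+Y')\Omega\|\le\varepsilon,\qquad\|Z\Omega\|\le\varepsilon,\qquad\|Y\Omega\|\ge1-\varepsilon .
$$

*Proof of Theorem 1(a).* Fix $m$, take $\Lambda=[1,m]$, and correlate (4) with $s_k$ for $k>L-m$. The left side is $o(1)$ by Lemma 4. The remainder $R_\Lambda$ consists of $O(m)$ terms, each containing a bilinear located within one site of $m$. Vector operators have zero mean in a singlet, so the relevant moments are cumulants. Lemmas 2 and 3 then give the sum rule

$$
J_1^2\,g_{1k}=\sum_{j=2}^md_j\,g_{jk}+O\big(m\sqrt{\rho(m-1)}\big)+o(1). \tag{6}
$$

Add $d\,g_{1k}$ to both sides and use $g_{jk}\ge0$. Up to the same errors, $g_{1k}\ge\kappa\sum_{j\le m}g_{jk}$. Apply this with $k=L$, and then apply its mirror image to each $g_{jL}$:

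$$
g_{1L}\ge\kappa^2\sum_{j\le m}\ \sum_{k>L-m}g_{jk}-O\big(m^2\sqrt{\rho(m-1)}\big)-o(1). \tag{7}
$$

Since $0\le f_j\le1$, the double sum is at least $-\langle YY'\rangle$. For $\varepsilon<1/2$, Lemma 5 gives

$$
-\langle YY'\rangle=\langle Y^2\rangle-\langle Y(Y+Y')\rangle\ge(1-\varepsilon)(1-2\varepsilon).
$$

Let $L\to\infty$, then $m\to\infty$, then $\varepsilon\to0$. ∎

Parts (b) and (d) are proved in the Supplemental Material.

For the periodic pattern, (7) is an equality up to the displayed errors. The end-to-end correlation is thus $\kappa^2$ times the correlation between the total staggered moments of the two edge regions. The interaction enters only through this second factor, which is at least one.

At $\delta J=-0.4J$, the value used in Ref. [5], the bound is $\kappa^2=(40/49)^2>0.666$ for every $U>0$. Separable states obey $|\langle\mathbf s_1\cdot\mathbf s_L\rangle|\le1$, whereas here $|\langle\mathbf s_1\cdot\mathbf s_L\rangle|=3|S_L|$. The two end sites of a long chain are therefore entangled whenever $\kappa^2>1/3$. This holds at every repulsion once $\delta J\le-0.213J$.

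***Dynamical Properties.*** We return to the periodic pattern with $\delta J<0$. The chain starts in $\Omega$ and evolves with a Hamiltonian $H'$, and $S_L(t)$ and $C_L(t)$ denote the equal-time end-to-end correlations. We consider three quenches:

1. a boundary field, $H'=H+hs_1$;
2. a change $J_1\to J_1'$ of all weak bonds;
3. a change $U\to U'$ of the interaction.

The first and third are the protocols simulated in Ref. [5]. Define

$$
W_j=J_j\sum_{\sigma=\pm}\sigma\,B_{j\sigma}\,(n_{j,-\sigma}-n_{j+1,-\sigma}),\qquad G_L=g_{1L}+g_{2L},\qquad w_L=\langle W_1s_L\rangle .
$$

**Theorem 2.** *Let $U>0$ and $\delta J<0$. For each of the three quenches, $C_L(t)\to0$ at every fixed $t$. For the spin correlation,*

$$
S_L(t)-S_L(0)=o(1)+
\begin{cases}
\tfrac16h^2J_1^2\,G_L\,t^4+O(t^6)&\text{(field)},\\[2pt]
2J_1'(J_1'-J_1)\,G_L\,t^2+O(t^4)&\text{(hopping)},\\[2pt]
-(U'-U)\,w_L\,t^2+O(t^4)&\text{(interaction)},
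\end{cases} \tag{8}
$$

*with remainders uniform in $L$. Moreover, $\liminf G_L\ge\kappa^2$ and $\liminf w_L>0$.*

The spin signal is therefore present at arbitrarily short times in arbitrarily long chains. Raising the repulsion initially strengthens the correlation, while a boundary field of either sign weakens it.

*Proof.* We begin with the charge. Let $\mathcal U=\exp(\frac{i\pi}2\sum_jf_jq_j^x)$. Since $\Omega$ is a pseudospin singlet, Lemma 5 gives $\|(\mathcal U-1)\Omega\|\le\pi\varepsilon/2$.

By the Lieb-Robinson bound [14], the evolved operators $q_1$ and $q_L$ may be computed with $H'$ truncated to the first and last $m-\ell$ sites, respectively. The error tends to zero as $m\to\infty$, uniformly in $L$. The truncated Hamiltonians commute with $\mathcal U$. Hence $\mathcal U$ reverses the sign of the first operator and leaves the second unchanged. It follows that $\limsup_L|C_L(t)|\le C\varepsilon$ for every $\varepsilon>0$.

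We turn to the spin. The Hamiltonians, the state and the observable are real, so $S_L(t)$ is even in $t$. Its derivatives are nested commutators, bounded uniformly in $L$. It suffices to compute the leading Taylor coefficients. Write $\mathcal DA=i[H,A]$ and $\mathcal D'A=i[H',A]$. The commutators in the proof of Lemma 1 give

$$
\mathcal Ds_1=-I_1^z,\qquad\mathcal DI_1^z=2J_1^2(s_1-s_2)+\Xi,\qquad\Xi=N_2+UW_1. \tag{9}
$$

Also $\langle(s_1-s_2)s_L\rangle=-G_L$. Lemma 4 applied to (9) thus yields $\langle\Xi s_L\rangle=2J_1^2G_L+o(1)$.

For the hopping quench,

$$
\mathcal D'^2s_1=-\frac{J_1'}{J_1}\,\mathcal DI_1^z-2J_1'(J_1'-J_1)(s_1-s_2).
$$

For the interaction quench,

$$
\mathcal D'^2s_1=-\mathcal DI_1^z-(U'-U)W_1 .
$$

In both cases the term $\mathcal DI_1^z$ contributes $o(1)$ when correlated with $s_L$. So does the mixed term $\langle\mathcal D's_1\,\mathcal D's_L\rangle$, which is proportional to $\langle\mathcal Ds_1\,\mathcal Ds_L\rangle$. The two ends contribute equally, which gives the last two lines of (8).

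For the field quench, $\mathcal D'=\mathcal D+h\mathcal S$ with $\mathcal SA=i[s_1,A]$. Odd powers of $h$ drop out by spin-flip symmetry. In addition, $\mathcal S(s_1s_L)=0$ and $\langle\mathcal DA\rangle=0$ for every $A$. The second derivative therefore vanishes, and the fourth is

$$
h^2\big\langle(\mathcal{SSDD}+\mathcal{SDSD})(s_1s_L)\big\rangle .
$$

Terms in which $\mathcal D$ acts on $s_L$ are $o(1)$ by Lemma 4. Every term of $\Xi$ changes $s_1$ by $\pm1$, so $\mathcal S^2\Xi=-\Xi$ and $\mathcal{SSDD}s_1=\Xi$.

Next, $\mathcal SI_1^z=J_1B_1$ commutes with the first hopping term of $H$, while the rest of $H$ commutes with $s_1$. Hence $\mathcal{DS}I_1^z=\mathcal S\Xi$, and $\mathcal{SDSD}s_1=\Xi$ as well. The fourth derivative is thus $2h^2\langle\Xi s_L\rangle+o(1)=4h^2J_1^2G_L+o(1)$, as claimed.

The bound on $G_L$ follows from Theorem 1 and $g_{2L}\ge0$. The positivity of $w_L$ is proved in the Supplemental Material. ∎

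***Discussion.*** The separation of spin and charge in the edge-to-edge correlations holds throughout the topological regime, both in the ground state and after a quench. This includes weak dimerization, where the edge modes are wide and finite-size simulations are hardest to extrapolate. The immediate signal is compatible with the Lieb-Robinson bound: it is carried by a correlation already present in the initial state, and cannot be read from one edge alone.

The static bound and the first two lines of (8) involve only hopping amplitudes, the applied field and site-resolved spin correlations. They can therefore be tested in a quantum gas microscope without fitting parameters.

We have not proved that $S_L$ converges, or that its magnitude is monotone in $U$. Our argument also gives no rate of convergence in $L$, and it does not describe the spin signal at long times.

## Supplemental Material

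***The commutator identity (Lemma 1).*** Commuting one-body matrices gives

$$
i[H,\mathbf s_j]=\mathbf I_{j-1}-\mathbf I_j,\qquad i[K,I_j^z]=2J_j^2(s_j-s_{j+1})+N_{j+1}-N_j .
$$

From $[V,c^\dagger_{j\sigma}]=c^\dagger_{j\sigma}(n_{j,-\sigma}-\frac12)$ we obtain $i[V,I_j^z]=W_j$.

Let $a_\sigma=c^\dagger_{j\sigma}c_{j+1,\sigma}$. Then

$$
(\mathbf s_j\times\mathbf s_{j+1})^z=2i\big(a_\downarrow a_\uparrow^\dagger-a_\uparrow a_\downarrow^\dagger\big),\qquad[a_\sigma,a^\dagger_\sigma]=n_{j\sigma}-n_{j+1,\sigma},
$$

and therefore

$$
i\big[-J_jB_j,(\mathbf s_j\times\mathbf s_{j+1})^z\big]=-2W_j .
$$

For a bond inside $\Lambda$, the rest of the double sum in $Q_\Lambda$ depends on sites $j,j+1$ only through $\mathbf s_j+\mathbf s_{j+1}$. It therefore commutes with $B_j$. The interaction $V$ commutes with all spins, so the terms $UW_j$ cancel bond by bond.

The two bonds leaving $\Lambda$ act on the double sum by $\mathbf s_a\mapsto\mathbf I_{a-1}$ and $\mathbf s_b\mapsto-\mathbf I_b$. Summing the remaining terms gives (4). ∎

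***Correlation inequalities (Lemma 2).*** We need a Lee-Yang theorem with time-dependent insertions, and derive it by Asano's method [15]. Label orbitals by $\alpha=(j,\sigma)$, and let $\Gamma$ be the diagonal matrix with entries $\Gamma_\alpha=\epsilon_j\sigma$. Put $\mu_\alpha=\Gamma_\alpha(2n_\alpha-1)=\pm1$. For $v\in\mathbb C^{2L}$, define

$$
O_v=\sum_{\alpha,\alpha'}v_\alpha\bar v_{\alpha'}\Gamma_{\alpha'}\big(c^\dagger_\alpha c_{\alpha'}-\tfrac12\delta_{\alpha\alpha'}\big).
$$

We claim that, for $\tau_1\ge\dots\ge\tau_n$,

$$
P(z)=\Big\langle\prod_{i=1}^n\big(1+z_iO_{v_i}(\tau_i)\big)\Big\rangle\ne0\quad\text{if all }\operatorname{Re}z_i>0. \tag{10}
$$

Let $\hat M$ denote the second quantization of a matrix $M$, so that $\operatorname{Tr}\hat M=\det(1+M)$. Write the thermal version of $P$ as a Trotter product with step $\Delta$, giving each insertion its own slice. Between consecutive slices, replace $e^{-\Delta UV}$ by $\prod_\alpha\zeta_\alpha^{(1-\mu_\alpha)/2}$, with independent variables at each time. Every factor is then a nonzero multiple of some $\hat M$:

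- For $e^{-\Delta K}$ we have $M^\dagger\Gamma M=\Gamma$, because the hopping matrix anticommutes with $\Gamma$.
- For $1+zO_v$ with $1/z\ne v^\dagger\Gamma v/2$, we have $M=1+xvv^\dagger\Gamma$ with $1/x=1/z-v^\dagger\Gamma v/2$. Then $M^\dagger\Gamma M-\Gamma=2|x|^2\operatorname{Re}(1/z)\,\Gamma vv^\dagger\Gamma\ge0$.
- For the diagonal factors with $0<|\zeta_\alpha|<1$, we have $M^\dagger\Gamma M>\Gamma$.

By cyclicity of the trace, we may place a diagonal factor last. The full product then satisfies $M^\dagger\Gamma M>\Gamma$. It has no eigenvalue $-1$, so the trace is nonzero.

The constant term in $\zeta$ is a product of expectations in the Néel state, where all $\mu_\alpha=1$. These are $\langle e^{-\Delta K}\rangle>0$ and $1+z_i|v_i|^2/2\ne0$. Hurwitz's theorem thus extends the absence of zeros to the whole open unit polydisc in $\zeta$, and to the excluded values of $z_i$.

Now $e^{-\Delta UV}=\prod_je^{\Delta U\mu_{j\uparrow}\mu_{j\downarrow}/4}$. Up to a constant, this weight is restored by multiplying our polynomial, coefficient by coefficient, with

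$$
\prod_{\text{sites, times}}\big[1+e^{-\Delta U/2}(\zeta_\uparrow+\zeta_\downarrow)+\zeta_\uparrow\zeta_\downarrow\big].
$$

This polynomial has no zero in the open polydisc. Coefficientwise products of multi-affine polynomials preserve that property [15]. Finally, let $\zeta\to1$, $\Delta\to0$ and $\beta\to\infty$. Since $P(0)=1$, Hurwitz's theorem in $z$ gives (10).

The antiunitary map $c_\alpha\to\Gamma_\alpha c_\alpha^\dagger$ preserves $H$ and reverses every $O_v$. Hence $p(y)=P(iy)$ has real coefficients. By (10) and conjugation, it has no zero with all $\operatorname{Im}y_i>0$; that is, it is real stable. A real stable multi-affine polynomial satisfies [16]

$$
\Delta_{12}:=\partial_1p\,\partial_2p-p\,\partial_1\partial_2p\ge0\quad\text{on }\mathbb R^n .
$$

Stability arguments of this type were applied to the Hubbard model in Ref. [17].

Let $u_{12}$, $u_{123}$, etc., be the cumulants of the insertions. Setting $y_3=y$ and all other variables to zero, direct expansion gives

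$$
\Delta_{12}=\xi^2u_{12}+\xi y\,(iu_{123})+y^2u_{13}u_{23},\qquad\xi=1+iy\langle O_{v_3}\rangle\in\mathbb R. \tag{11}
$$

This is nonnegative for every real $y$, so

$$
u_{12}\ge0,\qquad|u_{123}|^2\le4u_{12}u_{13}u_{23}. \tag{12}
$$

For coordinate vectors, $O_v=\mu_\alpha/2$. We also have

$$
\epsilon_js_j=\tfrac12(\mu_{j\uparrow}+\mu_{j\downarrow}),\qquad\epsilon_jq_j=\tfrac12(\mu_{j\uparrow}-\mu_{j\downarrow}).
$$

The first assertion of (a) follows from $u_{12}\ge0$.

The sum of $O_v$ over an orthonormal basis of the orbitals in $X$ equals $\sum_{j\in X}\epsilon_js_j$. By nonnegativity, $\langle O_v(\tau);O_{v'}\rangle\le g_{XX'}(\tau)$ for unit vectors $v,v'$ supported in $X,X'$. Any bilinear $c^\dagger Ac$ on $X$ is, up to a constant, a bounded linear combination of such $O_v$. To see this, diagonalize the Hermitian and anti-Hermitian parts of $A\Gamma$. The rest of (a) now follows from (12).

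Part (b) is a factorization property in the spirit of Newman's work [18]. Apply (10) to the variables $\mu_\alpha$ in $X\cup X'$ at equal times. Their probability laws with real stable $p$ form a compact set. It therefore suffices to show that vanishing cross-covariances imply independence.

Let $\alpha$ lie in $X$ and $\alpha'$ in $X'$, and let $\gamma$ be any third orbital. Then $u_{\alpha\alpha'}=0$ and $u_{\alpha\gamma}u_{\alpha'\gamma}=0$, and (12) gives $u_{\alpha\alpha'\gamma}=0$. By (11), $\Delta_{\alpha\alpha'}$ stays zero when $y_\gamma$ is varied, and it does not depend on $y_\alpha$ or $y_{\alpha'}$. Real translations preserve stability, so we can vary the coordinates one at a time. We obtain $\partial_\alpha\partial_{\alpha'}\log p=0$ near the origin. Thus $p$ factorizes, which is independence. ∎

***Spin loops.*** We use a world-line picture analogous to that of Ref. [19]. Order the creation operators first by spin and then by site. The nonzero off-diagonal elements of $H$ are then $-J_j$, and $\Omega$ has positive components in the sector $N_\uparrow=N_\downarrow=L/2$.

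Let $\Phi$ be the product of the states $|{\uparrow},{\downarrow}\rangle+|{\downarrow},{\uparrow}\rangle$ on the odd bonds. Expanding $\langle\Phi|e^{-2\beta H}|\Phi\rangle$ in the hopping gives a probability measure on histories in the time interval $[-\beta,\beta]$. Ground-state expectations are recovered as $\beta\to\infty$.

Each hop does one of two things. It either exchanges a single spin with an empty or doubly occupied neighbor, or it creates or annihilates two adjacent antiparallel spins. The singly occupied sites therefore trace out disjoint simple closed curves in the plane, closed at times $\pm\beta$ by $\Phi$. The spin orients each curve.

Reversing one loop does not change the weight, so the orientations are independent and uniform. Only pairs of points on the same loop contribute to $\langle s_js_k\rangle$. Successive crossings of a horizontal line by a simple closed curve have alternating directions, so one loop contributes $0$ or $\pm1$ to $S^z_\Lambda$. Hence, for every interval $\Lambda$,

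$$
|\langle s_kS^z_\Lambda\rangle|\le1,\qquad\langle(S_\Lambda^z)^2\rangle\le|\Lambda|. \tag{13}
$$

By spin symmetry, the second bound holds for all three components.

***Decay away from the edges (Lemma 3).*** We first prove a rough estimate. Let $\Lambda\subset[2,L-1]$ have at most $2n+1$ sites, and set $M=\sum_{i\in\Lambda}\epsilon_id_is_i$. Equation (4) gives

$$
2M\Omega=R_\Lambda\Omega-i(H-E)Q_\Lambda\Omega .
$$

By (13), $\|R_\Lambda\Omega\|\le Cn^{1/2}$ and $\|Q_\Lambda\Omega\|\le Cn^{3/2}$. The component of $M\Omega$ with excitation energy below $n^{-2/3}$ thus has norm at most $Cn^{5/6}$. The remaining component obeys the same bound, because

$$
\langle M(H-E)M\rangle=\tfrac12\langle[M,[H,M]]\rangle\le Cn .
$$

Using $g_{il}\ge0$ and $d_i\ge d$, and then the Cauchy-Schwarz inequality, we conclude that

$$
\sum_{i,l\in\Lambda}g_{il}\le Cn^{5/3},\qquad\sum_{i\in\Lambda}g_{il}\le Cn^{5/6}\quad\text{for any site }l. \tag{14}
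$$

We now improve this by an iteration of Simon's type [20]. Fix $j,k$ and let $n=\min\{|j-k|,r_j\}-2$, which we may assume to be large. For $0<\eta\le1$, define

$$
\chi_i=\int_0^\infty e^{-\eta\tau}g_{ik}(\tau)\,d\tau,\qquad X_\nu=\sum_{|i-j|\le\nu}\chi_i .
$$

Take $\Lambda=[j-\nu,j+\nu]$ with $2\le\nu\le n$. The operator $Q_\Lambda$ is Hermitian, is imaginary in the occupation basis, and commutes with $s_k$. Hence $\langle Q_\Lambda s_k\rangle=0$. Integrating (4) by parts in $\tau$ gives

$$
2dX_\nu\le\int_0^\infty e^{-\eta\tau}\Big(\eta\,|\langle Q_\Lambda(\tau)s_k\rangle|+|\langle R_\Lambda(\tau)s_k\rangle|\Big)d\tau. \tag{15}
$$

Write $\Sigma(\tau)=\sum_{i\in\Lambda}g_{ik}(\tau)$. Lemma 2, the Cauchy-Schwarz inequality and (14) give

$$
|\langle Q_\Lambda(\tau)s_k\rangle|\le C\Sigma(\tau)+C\sum_{i,l\in\Lambda}\sqrt{g_{il}\,g_{ik}(\tau)\,g_{lk}(\tau)}\le Cn^{5/6}\,\Sigma(\tau).
$$

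Let $\partial$ be the set of sites at distance $\nu-1$, $\nu$ or $\nu+1$ from $j$. The same estimates give

$$
|\langle R_\Lambda(\tau)s_k\rangle|\le Cg_{\partial k}(\tau)+C\sqrt{n^{5/6}g_{\partial k}(\tau)\,\Sigma(\tau)}\le\frac d2\,\Sigma(\tau)+Cn^{5/6}g_{\partial k}(\tau).
$$

Choose $\eta=cn^{-5/6}$ with $c$ small. Then (15) becomes

$$
X_{\nu-2}\le X_\nu\le Cn^{5/6}\,(X_{\nu+1}-X_{\nu-2}),
$$

so that $X_{\nu-2}\le(1-cn^{-5/6})X_{\nu+1}$. Start from $X_{n+1}\le(2n+3)/\eta$ and iterate $\lfloor n/3\rfloor$ times. This gives $\chi_j\le Ce^{-cn^{1/6}}$.

Finally, $g_{jk}(\tau)$ is nonnegative, is at most one, and has derivative bounded by $\|[H,s_j]\|\le C$. Hence $g_{jk}(0)^2\le C\chi_j$. ∎

***Correlations between opposite edges (Lemma 4).*** This is a gapless variant of the analyticity argument used in clustering theorems [21]. The functions

$$
\langle Ae^{-it(H-E)}A'\rangle\qquad\text{and}\qquad\langle A'e^{it(H-E)}A\rangle
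$$

are analytic in the lower and upper half-planes of $t$, respectively. On the closed half-planes, they and their first two derivatives are bounded uniformly in $L$.

On the real axis, their difference is the expectation of a commutator between opposite ends. It tends to zero by the Lieb-Robinson bound [14]. Any subsequential limits therefore join into a bounded entire function, which is constant by Liouville's theorem. The bound on the second derivatives implies that the first derivatives converge to zero as well. Evaluating at $t=-i\tau$, and differentiating at $t=0$, proves the lemma. ∎

***The spin carried by an edge (Lemma 5).*** Let $F_j=1-f_j-f_{L+1-j}$. Since $\sum_js_j$ annihilates $\Omega$,

$$
\|(Y+Y')\Omega\|^2=-\tfrac12\sum_{j,k}(F_j-F_k)^2\langle s_js_k\rangle\le\sum_{F_j>F_k}(F_j-F_k)^2g_{jk}.
$$

In the last sum, $r_j>m-\ell$ and $r_k<m$. Use $g_{jk}\le\rho(|j-k|)+\rho(r_j)$ and $\sum_j(F_{j+n}-F_j)^2\le2n^2/\ell$. This gives

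$$
\|(Y+Y')\Omega\|^2\le\frac C\ell+Cm\sum_{n>m-\ell}\rho(n). \tag{16}
$$

The same bound holds for $Z+Z'$, since $|\langle q_jq_k\rangle|\le g_{jk}$. Below, "small" means arbitrarily small when $\ell$, then $m$, then $L$ are taken large. The right side of (16) is small. By (5), $\langle Z^2\rangle=\langle Z(Z+Z')\rangle+o(1)$, so $\|Z\Omega\|$ is small too.

It remains to bound $\|Y\Omega\|$ from below. We use the local twist operator of Refs. [22, 7],

$$
T=e^{i\pi(Y+Z)}=\exp\Big[2\pi i\sum_jf_j\big(n_{j\uparrow}-\tfrac12\big)\Big],
$$

and its mirror image $T'$. Up to a constant sign, $T$ depends only on the sites $m-\ell<j<m$.

By (16), $\langle TT'\rangle-1$ is small. For large $L$, Lemma 3 bounds the spin correlations between the supports of $T$ and $T'$ by $\rho(m-\ell)$. Lemma 2(b) then shows that $\langle T\rangle\langle T'\rangle-1$ is small. Particle-hole symmetry makes $\langle T\rangle$ real, so $\langle T\rangle$ is close to $+1$ or to $-1$.

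To fix the sign, multiply all odd hoppings by $\lambda\in(0,1]$. Condition (3) persists, so the estimates on $\langle T\rangle$ are uniform in $\lambda$. At fixed $L$, $\langle T\rangle$ is continuous in $\lambda$ because the ground state is unique. Its sign is therefore constant.

As $\lambda\to0$, the chain separates into two end sites and the dimers $(2i,2i+1)$. Each dimer holds one up fermion, with equal probability on its two sites. Site 1 contributes $e^{\pm i\pi}=-1$ to $T$. For $\ell\ge3$,

$$
\lim_{\lambda\to0}\langle T\rangle=-\prod_i\cos\big[\pi(f_{2i}-f_{2i+1})\big]<0 .
$$

Thus $1+\langle\cos\pi(Y+Z)\rangle$ is small at $\lambda=1$. Since $1+\cos\pi x\ge2(1-|x|)^2$ for $|x|\le1$, the norm $\|(Y+Z)\Omega\|$ is at least one minus a small quantity. The same is then true of $\|Y\Omega\|$. ∎

***The trivial regime and weak repulsion (Theorem 1(b), (d)).*** Suppose $\delta J\ge0$. Then $\epsilon_j(J_j^2-J_{j-1}^2)\ge0$ for every $j$, including the ends. Take $\Lambda=[1,L]$ in (4), correlate with $s_1$, and integrate over $\tau\ge0$:

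$$
2J_1^2\int_0^\infty g_{11}(\tau)\,d\tau\le|\langle Q_\Lambda s_1\rangle|\le C .
$$

For the last inequality, note that the terms of $Q_\Lambda$ not involving site 1 contribute zero, as in the derivation of (15). In the remaining terms, $\mathbf S_{[2,L]}\Omega=-\mathbf s_1\Omega$.

Since $g_{11}(\tau)$ decreases, $g_{11}(\tau)\le C/\tau$. The Cauchy-Schwarz inequality and reflection symmetry give $g_{1L}(\tau)\le g_{11}(\tau)$. Lemma 4 now proves (b).

For (d), take any sequence with $U\to0$ and $L\to\infty$. Pass to a subsequence along which all expectations near the two ends converge. The limit $\omega$ is a ground state of two free half-chains, in the sense that $\omega(A^\dagger[K,A])\ge0$ for local $A$.

Let $k$ be the hopping matrix and $\gamma$ the one-body density matrix of $\omega$. Taking $A$ linear in the fermions gives $k\gamma\le0$ and $k(1-\gamma)\ge0$. So the upper band is empty and the lower band is full. The state is the product of this band state and some state of the zero modes.

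Each half-chain has one zero mode per spin, with weight $\kappa$ on its end site. The two band states are independent and unpolarized. Hence $\omega(s_1s_L)$ equals $\kappa^2$ times the correlation of the two zero-mode spins, and $|\omega(s_1s_L)|\le\kappa^2$. Together with (a), this proves (d). ∎

***Positivity of the interaction signal.*** Let $\mathcal L$ be the spin loop through site $L$ at time zero, taken to be empty if that site is not singly occupied. At time zero, define the probabilities

- $x$: sites 1 and 2 both lie on $\mathcal L$;
- $x'$: site 2 lies on $\mathcal L$ and site 1 does not;
- $y$: site 1 lies on $\mathcal L$ and site 2 is singly occupied;
- $z$: site 1 lies on $\mathcal L$ and site 2 is not singly occupied.

Crossings alternate in direction, so the leftmost crossing of $\mathcal L$ has spin opposite to $s_L$. Therefore $g_{1L}=y+z$ and $g_{2L}=x-x'$. The sign rule $g_{2L}\ge0$ gives $x'\le x\le y$.

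Let $B^-$ be the part of $B_1$ that annihilates two antiparallel spins, and set $A=B^-s_1$. Inspection of the two-site states gives $W_1=-J_1(A+A^\dagger)$. Hence $w_L=-2J_1\langle As_L\rangle$. This is twice the rate, at time zero, of annihilations on bond 1 that lie on $\mathcal L$. In particular, $w_L\ge0$.

Suppose that $w_L\to0$ along a subsequence, and consider

$$
\varphi(\tau)=-\langle B_1(\tau)As_L\rangle\ge0 .
$$

Its integral over $[0,1]$ is proportional to the same rate, weighted by the number of further hops on bond 1 in that time interval. Moments of this number, with or without the annihilation at time zero, are bounded uniformly in $L$. Indeed, they are integrals of bounded operators separated by the contractions $e^{-\tau(H-E)}$.

The Cauchy-Schwarz inequality thus gives $\int_0^1\varphi\le C\sqrt{w_L}$. Since $\varphi$ is uniformly Lipschitz, $\varphi(0)\to0$. The symmetric part of the real matrix $B_1A$ is $s_1s_2^2-s_1^2s_2$, so

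$$
\varphi(0)=y+\langle s_1^2s_2s_L\rangle\ge y+x-x'\ge y .
$$

Thus $y\to0$, and hence $x'\to0$.

Next consider, for $\tau,\tau'\ge0$,

$$
\psi(\tau,\tau')=-\big\langle B_1(\tau)\,(1-s_1^2)s_2s_L\,B_1(-\tau')\big\rangle\ge0 .
$$

It counts histories in a subset of the event defining $x'$, with additional hops on bond 1 at times $\tau$ and $-\tau'$. The same argument bounds its integral over $[0,1]^2$ by $C\sqrt{x'}$, and so $\psi(0,0)\to0$. But $B_1(1-s_1^2)s_2B_1=s_1(1-s_2^2)$, which means that $\psi(0,0)=z$.

We have shown that $g_{1L}=y+z\to0$, contradicting Theorem 1(a). Therefore $\liminf w_L>0$. ∎

***Conclusions.*** This material proves Lemmas 1 to 5, parts (b) and (d) of Theorem 1, and the positivity of $w_L$. Together with the main text, it establishes both theorems for every $U>0$.
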